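\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sine}{\mathrm{Sine}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title[Rigidity implies delocalization]{Eigenvalue statistics for ergodic operators: rigidity implies delocalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

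\begin{abstract}
We prove that Wigner--Dyson local eigenvalue statistics force dynamical delocalization for every ergodic finite-range operator on $\ell^2(\Z^d)$, $d\ge2$, with H\"older continuous integrated density of states. No independence, mixing, or Wegner estimate is assumed. The reason is a universal bound, valid for all $d\ge 1$: under localization, the number variance on windows of $s$ mean level spacings is at least $c_d(\log s)^d$. The exponent $d$ is optimal, and is attained by a uniformly localized ergodic Schr\"odinger operator. In dimension one, clock, GUE and GSE statistics also force delocalization. For ergodic Jacobi matrices, at every energy where the integrated density of states has a finite positive derivative, either the statistics are clock or the number variance is at least logarithmic, and GUE and GSE statistics never occur.
\end{abstract}

\maketitle
\tableofcontents

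\section{Introduction and statement of the problem}

Level statistics are a standard test for the Anderson transition. One expects Poisson statistics in the insulating phase and the rigid Wigner--Dyson statistics of random matrices in the metallic phase \cite{AS}. When the latter are observed, one concludes that the system is delocalized.

The rigorous support for this conclusion comes from models with independent disorder, where localization produces Poisson statistics. This goes back to Molchanov \cite{Mo} and Minami \cite{Mi}, and was developed for unfolded eigenvalues by Germinet and Klopp \cite{GKlo}. For random polymers, Hislop and Nakano \cite{HN} found clock statistics at the critical energies, which are responsible for transport \cite{JSS}. Under a hypothesis on the density of states, they found Poisson statistics at the other energies. Han \cite{Han} removed that hypothesis for one-dimensional i.i.d.\ potentials, in the interior of the spectrum.

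Without independence this route is closed, since the levels of a localized quasiperiodic operator need not be Poisson, see \cite{YW}. So one may ask whether a localized ergodic operator can imitate a random matrix. We show that for $d\ge 2$ it cannot, and we determine how rigid its spectrum can be. The obstruction is Roth's theorem on irregularities of distribution \cite{Ro}, applied to the points (localization center, eigenvalue) in $\R^{d+1}$.

\subsection{Ergodic operators}
Let $(\tau_z)_{z\in\Z^d}$ be an ergodic measure-preserving action on a probability space $\Omega$. We consider a measurable, uniformly bounded family of self-adjoint operators $H=H_\omega$ on $\ell^2(\Z^d)$ with
\[
H_\omega(x,y)=0\ \text{ for }|x-y|>R_0,\qquad H_{\tau_z\omega}(x,y)=H_\omega(x+z,y+z).
\]
The second relation is needed only up to conjugation by a diagonal unitary, so magnetic fields are allowed. Let $\mu_x$ be the spectral measure of $H$ and $\delta_x$. The integrated density of states (IDS) is $N(E):=\E\,\mu_0((-\infty,E])$. We assume that $N$ is continuous, as it always is for Schr\"odinger operators and Jacobi matrices.

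\subsection{Local operators and eigenvalue statistics}
Let $\Lambda_L:=\{0,\dots,L-1\}^d$. Let $H_L$ be a self-adjoint operator on $\ell^2(\Lambda_L)$, measurable in $\omega$, with $H_L\delta_x=H\delta_x$ whenever $\dist(x,\Lambda_L^c)>R_0$. Thus any boundary condition is allowed. The Dirichlet operator is the plain restriction of $H$. In terms of the eigenvalues $E_j(L)$ of $H_L$, the local eigenvalue statistics (LES) are described by
\[
\xi_L:=\sum_j\delta_{\varphi_L(E_j(L))},\qquad \varphi_L(E):=L^d\,(F(E)-u).
\]
We treat the three usual normalizations together.
\begin{itemize}
\item[(a)] \emph{Fixed energy, unfolded:} $F=N$ and $u=N(E_0)\in(0,1)$.
\item[(b)] \emph{Fixed energy, linear:} $n_0:=N'(E_0)$ exists in $(0,\infty)$, $F(E)=n_0E$, and $u=n_0E_0$.
\item[(c)] \emph{Averaged energy:} $F=N$, and $u$ is independent of $\omega$ and uniformly distributed on a compact interval $U\subset(0,1)$. Expectations include $u$.
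\end{itemize}
We fix any compact energy interval $I$ such that all values of $u$ lie in the interior of $F(I)$. We need the normalization to be correct on long windows, in the following weak sense.

\begin{assumption}\label{a:density}
$\limsup_{L\to\infty}\E\,\xi_L([-s,s])\le 2s+o(s)$ as $s\to\infty$.
\end{assumption}

This holds if the one-point function of $\xi_L$ converges to $1$. It is automatic in case (c). Indeed, integrating over $u$ bounds the expectation by
\[
2s\,|U|^{-1}L^{-d}\,\E\,\#\{j:\dist(N(E_j(L)),U)\le sL^{-d}\},
\]
which tends to $2s$. It is also automatic for $d=1$. There, cutting a long interval into blocks of length $L$ is a perturbation of bounded rank per block, so that
\begin{equation}\label{eq:rank}
\bigl|\E\,\#\{j:E_j(L)\le E\}-LN(E)\bigr|\le C .
\end{equation}

Under Assumption \ref{a:density}, $(\xi_L)$ is tight for convergence in distribution in the vague topology. We do not assume that it converges.

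\begin{defn}
The \textbf{number variance} of the LES is
\[
v(s):=\sup_{\xi}\ \sup_{|A|\le s}\ \E\,\bigl|\xi(A)-|A|\bigr|^2\in[0,\infty],
\]
where $\xi$ runs over the accumulation points of $(\xi_L)$ and $A$ over intervals.
\end{defn}

For a Poisson limit, $v(s)=s$. For clock processes, that is, random translates of $\Z$, $v(s)\le1$. Let $\Sine_\beta$ be the bulk limit of the $\beta$-ensembles, scaled to intensity one. The values $\beta=1,2,4$ give the Wigner--Dyson statistics GOE, GUE and GSE. For this limit $v(s)\le C_\beta\log(2+s)$, see \cite{Me}, and \cite{NV} for general $\beta>0$.

\subsection{Main results on rigidity and delocalization}
For $q>0$ and $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $I$, transport is measured by
\[
M_q(T):=\frac1{2T}\int_{-T}^{T}\E\sum_x|x|^q\,\bigl|\langle\delta_x,e^{-itH}\chi(H)\delta_0\rangle\bigr|^2\,dt .
\]
Let $w(\delta):=\sup\{|N(E)-N(E')|:E,E'\in I,\ |E-E'|\le\delta\}$.

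\begin{theorem}\label{t:main}
There is a constant $c_d>0$, depending only on $d$, with the following property. Let Assumption \ref{a:density} hold, and suppose that
\begin{equation}\label{eq:rigid}
v(s)<c_d(\log s)^d\quad\text{for at least one } s\ge2^{d+1},
\end{equation}
or else that $d=1$ and $\xi_L$ converges in distribution to $\Sine_2$ or $\Sine_4$.
\begin{enumerate}
\item \textbf{Dynamical delocalization.} If $F$ is H\"older continuous on $I$ with exponent $\rho\in(0,1]$, then for all $q$ and $\chi$ as above,
\[
\liminf_{T\to\infty}\frac{\log M_q(T)}{\log T}\ \ge\ \frac{\rho\,q}{d}-4 .
\]
In case (b) this holds with $\rho=1$.
\item \textbf{Absence of Anderson localization.} In case (c), it is impossible that, almost surely, $H$ has pure point spectrum in $I$ and each normalized eigenfunction $\psi$ with eigenvalue in $I$ satisfies
\begin{equation}\label{eq:decay}
\lim_{r\to\infty}r^d\,w\bigl(\|\one_{|x|>r}\psi\|\bigr)=0 .
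\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{eq:decay} involves no uniformity in $\psi$ or $\omega$. It holds for exponentially decaying $\psi$ if $w(\delta)=o(|\log\delta|^{-d})$. It also holds if $N$ is Lipschitz on $I$ and $|x|^d\psi\in\ell^2$. The variance bounds recalled above give the following consequence.

\begin{corollary}\label{c:WD}
Under Assumption \ref{a:density}, both conclusions of Theorem \ref{t:main} hold if $d\ge2$ and $\xi_L$ converges in distribution to $\Sine_\beta$ for some $\beta>0$. They hold for all $d\ge1$ if every accumulation point of $(\xi_L)$ is a clock process.
\end{corollary}

The threshold in \eqref{eq:rigid} is optimal up to the constant. Let $\Delta$ be the adjacency operator of $\Z^d$.

\begin{theorem}\label{t:sharp}
For every $d\ge1$ there is a bounded ergodic Schr\"odinger operator $\eps\Delta+V_\omega$, with $\eps>0$, that has the following properties.
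\begin{enumerate}
\item For every $\omega$ it has an orthonormal eigenbasis $(\psi_x)_{x\in\Z^d}$ with $|\psi_x(y)|\le Ce^{-|x-y|}$, where $C$ is deterministic.
\item $N(E)=E$ on $[0,1]$.
\item In case (c), with Dirichlet boundary conditions, $v(s)\le C_U\log^d(2+s)$ for all $s>0$.
\end{enumerate}
\end{theorem}

Finally, the method extends the sharp transition of \cite{HN} from polymers to all ergodic Jacobi matrices
\[
(H\psi)(n)=-a_{n+1}\psi(n+1)-a_n\psi(n-1)+V_n\psi(n),\qquad a_n\ge c>0 .
\]
For a solution of $H\psi=E\psi$, the transfer matrix
\[
\mathcal A_n(E):=\frac1{a_n}\begin{pmatrix}V_n-E&-a_n^2\\1&0\end{pmatrix}
\]
maps $(a_n\psi(n),\psi(n-1))^T$ to $(a_{n+1}\psi(n+1),\psi(n))^T$. We call $E_0$ \textbf{critical} if there is a measurable $M:\Omega\to SL(2,\R)$ with
\[
\E\|M\|^2<\infty,\qquad M(\tau_1\omega)\,\mathcal A_0(E_0)\,M(\omega)^{-1}\in SO(2)\quad\text{a.s.}
\]
The critical energies of random polymers have this property.

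\begin{theorem}\label{t:1d}
Consider an ergodic Jacobi matrix with Dirichlet boundary conditions, in case (b).
\begin{enumerate}
\item If $E_0$ is critical, then almost surely $n_0L\,(E'_{j+1}(L)-E'_j(L))\to1$ for each $j\in\Z$. Here the eigenvalues are labelled increasingly, with $E'_{-1}(L)<E_0\le E'_0(L)$.
\item If $E_0$ is not critical, then $v(s)\ge c_1\log s$ for all $s\ge4$.
\end{enumerate}
In neither case does $\xi_L$ converge to $\Sine_2$ or $\Sine_4$.
\end{theorem}

\begin{remark}
(1) For independent potentials with a regular density, non-Poisson statistics exclude complete localization by \cite{Mi,GKlo}. Outside complete localization, Germinet and Klein \cite{GK} obtain a transport exponent of at least $1/(2d)$. Both steps use independence and a Wegner estimate. For a Lipschitz IDS, Theorem \ref{t:main} gives the exponent $1/d$ with neither. It applies equally to quasiperiodic, skew-shift and long-range correlated operators. We know of no earlier result deriving delocalization from Wigner--Dyson statistics in this generality.

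(2) Part (1) of Theorem \ref{t:1d} is a single-energy form of the clock theorem of Avila, Last and Simon \cite{ALS}, see also \cite{ELY,HN}. We include its proof to complete the alternative. Our contribution is part (2) and the last assertion.

(3) We do not prove that any given model has Wigner--Dyson statistics, and we do not exclude point spectrum with slowly decaying eigenfunctions. The only Wigner--Dyson case that Theorem \ref{t:main} leaves open is the GOE in dimension one.
\end{remark}

\subsection{Outline}
In section \ref{s:local} we introduce a locality assumption, which expresses insensitivity to boundary conditions in the spirit of Edwards and Thouless \cite{ET}. We show that it is incompatible with the statistics in Theorem \ref{t:main}. In section \ref{s:verify} we derive it from either form of localization, which proves that theorem. Theorems \ref{t:sharp} and \ref{t:1d} are proved in sections \ref{s:sharp} and \ref{s:1d}. The appendix contains the version of Roth's inequality that we use.

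\subsection{Notation}
On $\Z^d$, $|x|$ is the maximum norm. For a set $A$, $|A|$ is its Lebesgue measure. For a measure $\xi$ we write $\xi(f)=\int f\,d\xi$. The letters $c,C$ stand for positive constants that do not depend on the size of the box.

\section{Locality: the LES cannot be rigid}\label{s:local}

\subsection{The main result under the locality assumption}
We compare $\xi_L$ with its infinite-volume counterpart
\[
\zeta_L(A):=\sum_{x\in\Lambda_L}\mu_x(\varphi_L^{-1}(A)).
\]
This random measure need not be integer-valued, but it is additive in space. In each of the cases (a)--(c), for every bounded interval $A$,
\begin{equation}\label{eq:mean}
\E\,\zeta_L(A)=L^d\,\E\,\mu_0(\varphi_L^{-1}(A))\longrightarrow|A| .
\end{equation}

\begin{assumption}[Locality]\label{a:local}
There is a sequence of reals $L_k\to\infty$ such that, for every $b>0$ and all compact intervals $A,A'$ with $A\subset\intr A'$,
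\[
\E\bigl(\zeta_\ell(A)-\xi_\ell(A')\bigr)_+\longrightarrow0\quad\text{along }\ell=\lfloor bL_k\rfloor .
\]
\end{assumption}

\begin{theorem}\label{t:local}
Under Assumptions \ref{a:density} and \ref{a:local}, $v(s)\ge c_d(\log s)^d$ for all $s\ge2^{d+1}$. If $d=1$, then $\xi_L$ converges neither to $\Sine_2$ nor to $\Sine_4$.
\end{theorem}

\subsection{A limiting point process in space and energy}
For a measure $\Pi$ on $\R^d\times\R$ and $b>0$, define its rescaled projection by
\[
(p_b\Pi)(A):=\Pi\bigl([0,b)^d\times b^{-d}A\bigr).
\]
Let $\mathcal K$ be the weakly closed convex hull of the laws of all translates of accumulation points of $(\xi_L)$. Integer-valued measures form a vaguely closed set, so $\mathcal K$ consists of laws of point processes.

\begin{proposition}\label{p:Pi}
Under Assumptions \ref{a:density} and \ref{a:local}, there is a stationary point process $\Pi$ on $\R^{d+1}$, of intensity at most one, such that the law of $p_b\Pi$ belongs to $\mathcal K$ for every $b>0$.
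\end{proposition}

\begin{proof}
\emph{Step 1.} We claim that for $0\le f\in C_c(\R)$,
\begin{equation}\label{eq:localf}
\E\bigl(\zeta_\ell(f)-\xi_\ell(f)\bigr)_+\to0\quad\text{along }\ell=\lfloor bL_k\rfloor .
\end{equation}
Given $\eps>0$, choose finitely many disjoint compact intervals $A_i'$, and compact intervals $A_i\subset\intr A_i'$, such that $\int f-\sum_if_i|A_i|<\eps$, where $f_i:=\min_{A_i'}f$. Then $\xi_\ell(f)\ge\sum_if_i\xi_\ell(A_i')$. The nonnegative variable $\zeta_\ell(f)-\sum_if_i\zeta_\ell(A_i)$ has mean less than $\eps$ for large $\ell$, by \eqref{eq:mean}. Assumption \ref{a:local} now gives \eqref{eq:localf}.

\emph{Step 2.} As in the work of Killip and Nakano \cite{KN} on the Anderson model, we record position together with energy:
\[
\Pi_k:=\sum_{x\in\Z^d}\delta_{x/L_k}\otimes\bigl(\mu_x\circ\varphi_{L_k}^{-1}\bigr).
\]
By \eqref{eq:mean}, $\E\,\Pi_k$ converges vaguely to Lebesgue measure. Passing to a subsequence, we may assume that $\Pi_k$ and the processes $\xi_{\lfloor bL_k\rfloor}$, for rational $b>0$, converge jointly in distribution. Call the limits $\Pi^0$ and $\xi^b$.

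The law of $\Pi^0$ is invariant under translations of $\R^d$, and $\E\,\Pi^0$ is dominated by Lebesgue measure. In particular, the boundary of a given box almost surely has no mass. Since
\[
\zeta_\ell(f)=\int\one_{[0,\ell/L_k)^d}(x)\,f\bigl((\ell/L_k)^dy\bigr)\,d\Pi_k(x,y),
\]
the measure $\zeta_{\lfloor bL_k\rfloor}$ converges to $p_b\Pi^0$, jointly with the other variables. By \eqref{eq:localf}, $\sigma^b:=\xi^b-p_b\Pi^0$ is almost surely a nonnegative measure. Take a continuous $f$ with $\one_{[-s,s]}\le f\le\one_{[-s-1,s+1]}$. Fatou's lemma, \eqref{eq:localf}, \eqref{eq:mean} and Assumption \ref{a:density} give
\begin{equation}\label{eq:surplus}
\E\,\sigma^b([-s,s])\le\liminf\E\,|\xi_\ell(f)-\zeta_\ell(f)|=\liminf\E\,\bigl(\xi_\ell(f)-\zeta_\ell(f)\bigr)\le o(s).
\end{equation}

\emph{Step 3.} We remove $\sigma^b$ by averaging in energy. Translate the last coordinate of $\Pi^0$ by an independent variable, uniform on $[0,n]$. Translate $\xi^b$ and $\sigma^b$ by $b^d$ times that variable. The translate of $\xi^b$ has its law in $\mathcal K$. By \eqref{eq:surplus}, the mean of the translate of $\sigma^b$ tends to zero on bounded sets as $n\to\infty$.

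The translates of $\Pi^0$ have mean at most Lebesgue measure, so they have a subsequential limit $\Pi$. It is invariant in law under all translations of $\R^{d+1}$, it has intensity at most one, and $p_b\Pi$ has its law in $\mathcal K$ for rational $b$. The map $b\mapsto(p_b\Pi)(f)$ is continuous in $L^1$, so this extends to all $b>0$. Finally, by stationarity, $\Pi$ almost surely gives integer mass to every dyadic cube. Hence it is a point process.
\end{proof}

\subsection{Roth's bound for cubes}
Roth's inequality uses boxes of all shapes, whereas the LES only involve cubes in the space variable. Stationarity bridges the gap. We average over the side of the cube to avoid the zeros of its Fourier transform, a device familiar in discrepancy theory \cite{BC}.

\begin{proposition}\label{p:roth}
Let $\Pi$ be a stationary point process of finite intensity on $\R^{d}\times\R$. For $S\ge2$,
\[
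\frac1S\int_0^S\!\int_1^2\E\,\bigl|\Pi([0,b)^d\times[0,y))-b^dy\bigr|^2\,db\,dy\ \ge\ c\,(\log S)^d ,
\]
where $c>0$ depends only on $d$.
\end{proposition}

\begin{proof}
We may assume that the left side is finite. For $y<S$, the signed random measure $\nu_y(dx):=\Pi(dx\times[0,y))-y\,dx$ is then stationary and locally square integrable. So it has a spectral measure $m_y\ge0$ \cite[Chapter 8]{DVJ}, in which we include the square of the mean as an atom at the origin. It satisfies
\begin{equation}\label{eq:spec}
\E\,\Bigl|\nu_y\Bigl(\prod_{i=1}^d[0,b_i)\Bigr)\Bigr|^2=\int_{\R^d}\prod_{i=1}^d\frac{\sin^2(\pi k_ib_i)}{(\pi k_i)^2}\,dm_y(k).
\end{equation}
Let $\kappa\in\R$ and $0<\eta\le1$. The set of $b\in[1,2]$ with $|\sin\pi\kappa b|<\eta\min(1,|\kappa|)$ is empty if $|\kappa|\le1/4$. Otherwise it has measure at most $(|\kappa|+2)\eta/|\kappa|\le9\eta$. Take $\eta=1/(18d)$ and remove these sets for $\kappa=k_1,\dots,k_d$. At least half of $[1,2]$ remains. Therefore, for every $k\in\R^d$,
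\[
\int_1^2\prod_i\frac{\sin^2(\pi k_ib)}{(\pi k_i)^2}\,db\ \ge\ c\prod_i\min(1,k_i^{-2})\ \ge\ c\int_{[0,1]^d}\prod_i\frac{\sin^2(\pi k_ib_i)}{(\pi k_i)^2}\,db_1\cdots db_d .
\]
Integrate this against $m_y$, use \eqref{eq:spec}, and average over $y=Sz_{d+1}$. The left side of the proposition is then at least
\[
c\ \E\int_{[0,1]^{d+1}}\Bigl|\Pi\Bigl(\prod_{i\le d}[0,z_i)\times[0,Sz_{d+1})\Bigr)-Sz_1\cdots z_{d+1}\Bigr|^2dz .
\]
By Lemma \ref{l:roth}, the integral is at least $c(\log S)^d$ for every realization.
\end{proof}

\subsection{Unitary and symplectic statistics in dimension one}
For $d=1$ the variance of $\Sine_\beta$ has the order allowed by Proposition \ref{p:roth}. We use the oscillations of the pair correlation function $R_\beta$ instead. With $\mathsf s(y):=\sin(2\pi y)/(2\pi y)$, one has \cite{Me}
\[
R_2(y)=1-\frac{\sin^2\pi y}{(\pi y)^2},\qquad R_4(y)=1-\mathsf s(y)^2+\mathsf s'(y)\int_0^y\mathsf s .
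\]

\begin{proposition}\label{p:GUE}
Let $\beta\in\{2,4\}$. There is no stationary point process $\Pi$ on $\R^2$ such that $p_b\Pi$ is distributed as $\Sine_\beta$ for every $b>0$.
\end{proposition}

\begin{proof}
Such a process is simple, has intensity one, and is locally square integrable. Let $\alpha$ be its reduced second factorial moment measure, so that
\[
\E\sum_{p,q\in\Pi,\ p\ne q}g(q,p-q)=\iint g(q,z)\,dq\,d\alpha(z).
\]
Counting pairs in the strip $[0,b)\times\R$ gives, for $f\in C_c(\R)$,
\begin{equation}\label{eq:pairs}
\int(b-|x|)_+\,f(y)\,d\alpha(x,y)=\int b^2R_\beta(by)f(y)\,dy .
\end{equation}

\emph{Case $\beta=4$.} For $f\ge0$ the left side is convex in $b$. Hence $b^2R_4(b)$ is convex on $(0,\infty)$. But $b^2R_4(b)=b^2+\frac b4\cos2\pi b+O(1)$. Its second difference with step $1/2$ is negative at large integers, a contradiction.

\emph{Case $\beta=2$.} We have $b^2R_2(by)=\int(b-|x|)_+(1-\cos2\pi xy)\,dx$. The functions $(b-|x|)_+$ span all even, piecewise linear functions of compact support. So \eqref{eq:pairs} shows that, on test functions that are even in $x$,
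\[
d\alpha=(1-\cos2\pi xy)\,dx\,dy .
\]
Fix $r\ge1$, and put $B:=[0,r)^2$ and $B_n:=[-n,n)^2$. For $q\in B$, the sets $B_n-q$ and $B_n$ differ by a set of $\alpha$-measure $O_r(n)$. Thus, as $n\to\infty$,
\begin{equation}\label{eq:bias}
\frac1{|B_n|}\,\E\sum_{p\in\Pi\cap B_n}\ \sum_{q\in\Pi\cap B}\cos2\pi(p_1-q_1)(p_2-q_2)\longrightarrow-\frac{r^2}2 ,
\end{equation}
because the mean of $\cos(2\pi xy)(1-\cos2\pi xy)$ over $B_n$ tends to $-1/2$.

We show that there is too much cancellation for \eqref{eq:bias} to hold. The inner sum is bounded in modulus by $|Y(p)|$, where
\[
Y(p):=\sum_{q\in\Pi\cap B}e^{2\pi i(q_1q_2-p_1q_2-p_2q_1)} .
\]
The correlation measures of $\Sine_2$ are absolutely continuous, so the numbers $q_2$ are almost surely linearly independent over $\mathbb Q$. Consequently, the mean value over $\R^2$ of $|Y^3|^2$ is at most $6\,\Pi(B)^3$. The frequencies of the trigonometric polynomial $Y^3$ have coordinates bounded by $3r$.

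For $m\in\Z^2$, let $Y^*(m)$ be the supremum of $|Y|$ over $m+[0,1)^2$. On each of these squares, apply
\[
\sup|g|^2\le C\int\bigl(|g|^2+|\partial_1g|^2+|\partial_2g|^2+|\partial_1\partial_2g|^2\bigr)
\]
to $g=Y^3$. Together with Jensen's inequality, this gives
\[
\limsup_{n\to\infty}\frac1{|B_n|}\sum_{m\in B_n\cap\Z^2}Y^*(m)^2\le\bigl(Cr^4\,\Pi(B)^3\bigr)^{1/3}\quad\text{a.s.}
\]
The right side has expectation $Cr^{10/3}$. Since $Y^*(m)\le\Pi(B)\in L^2$, the reverse Fatou lemma applies. The double sum in \eqref{eq:bias} is at most $\sum_m\Pi(m+[0,1)^2)\,Y^*(m)$ in modulus. The Cauchy--Schwarz inequality therefore yields $r^2/2\le Cr^{5/3}$, with $C$ independent of $r$. This is false for large $r$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{t:local}}
Let $\Pi$ be given by Proposition \ref{p:Pi}. The bound $\E\,|\xi(A)-|A||^2\le v(|A|)$ is preserved by translations and by mixtures. By Fatou's lemma, it passes to any limit that almost surely does not charge the endpoints of $A$. So it holds for the stationary process $p_b\Pi$, that is,
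\[
\E\,\bigl|\Pi([0,b)^d\times[0,y))-b^dy\bigr|^2\le v(b^dy).
\]
As $v$ is nondecreasing, Proposition \ref{p:roth} gives $v(2^dS)\ge c(\log S)^d$ for $S\ge2$. If $s\ge2^{d+1}$, then $S:=2^{-d}s\ge s^{1/(d+1)}$, and the first assertion follows.

If $\xi_L$ converges to $\Sine_\beta$, then $\mathcal K$ consists of that single law. So Proposition \ref{p:GUE} gives the second assertion. \qed

\section{Localization: verification of the locality assumption}\label{s:verify}

We show that Assumption \ref{a:local} holds if either conclusion of Theorem \ref{t:main} fails. By Theorem \ref{t:local}, this proves Theorem \ref{t:main}.

\subsection{A counting lemma}
Write $\Lambda^r:=\{x:\dist(x,\Lambda_\ell^c)>r\}$. The following lemma is deterministic.

\begin{lemma}\label{l:count}
Let $W$ be a compact interval, $r\ge4R_0$, and $0<\kappa\le1/2$. Let $P$ be trace class, with $0\le P\le\one_W(H)$. Then $H_\ell$ has at least
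\[
\Tr P-\kappa^{-2}\Tr\bigl(P\,\one_{\Z^d\setminus\Lambda^r}\bigr)
\]
eigenvalues within distance $C_0\kappa(|W|+1/r)$ of $W$. The constant $C_0$ depends only on $d$, $R_0$ and the bound on $\|H\|$.
\end{lemma}

\begin{proof}
On the range of $\one_W(H)$, consider $Q:=\one_W(H)\one_{\Z^d\setminus\Lambda^r}\one_W(H)$. Let $\mathcal V$ be its spectral subspace for $[0,\kappa^2]$. It is finite-dimensional, since $1-Q$ has finite rank. If $P_{\mathcal V}$ is the projection onto $\mathcal V$, then $\one_W(H)\le P_{\mathcal V}+\kappa^{-2}Q$. Hence
\[
\Tr P\le\dim\mathcal V+\kappa^{-2}\Tr\bigl(P\,\one_{\Z^d\setminus\Lambda^r}\bigr).
\]
Choose $\theta:\Z^d\to[0,1]$ with Lipschitz constant at most $2/r$, equal to $1$ on $\Lambda^{r-R_0}$ and to $0$ outside $\Lambda^{R_0}$. Then $H_\ell\theta=H\theta$. The commutator $[H,\theta]$ has norm at most $C/r$ and annihilates vectors supported in $\Lambda^r$. Let $E_W$ be the midpoint of $W$. For a unit vector $\psi\in\mathcal V$,
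\[
\|\theta\psi\|\ge1-\kappa,\qquad\|(H_\ell-E_W)\theta\psi\|\le\tfrac12|W|+C\kappa/r .
\]
So $\theta\mathcal V$ has the same dimension as $\mathcal V$. The min-max principle for $(H_\ell-E_W)^2$ on this subspace finishes the proof.
\end{proof}

Fix compact intervals $A,A'',A'$, each contained in the interior of the next. For large $\ell$, the set $\varphi_\ell^{-1}(A')$ lies in $\intr I$, for all values of $u$. Let $r=\eps\ell$, with $\eps>0$ small and fixed.

\begin{corollary}\label{c:count}
Let $W:=\varphi_\ell^{-1}(A'')$, and let $\one_{\varphi_\ell^{-1}(A)}\le h\le\one_W$, where $h$ may depend on $u$ but not on $\omega$. Let $\kappa\in(0,1/2]$ be such that $\varphi_\ell$ maps the closed $C_0\kappa(|W|+1/r)$-neighborhood of $W$ into $A'$. Then, for large $\ell$,
\begin{equation}\label{eq:crit}
\E\bigl(\zeta_\ell(A)-\xi_\ell(A')\bigr)_+\le C_A\,\eps+\kappa^{-2}\ell^d\,\E\,\|\one_{|x|>r}\,h(H)\delta_0\|^2 .
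\end{equation}
\end{corollary}

\begin{proof}
Apply Lemma \ref{l:count} to $P=h(H)\one_{\Lambda^{2r}}h(H)$. We have
\[
\zeta_\ell(A)-\Tr P\le\sum_{x\in\Lambda_\ell\setminus\Lambda^{2r}}\mu_x(\varphi_\ell^{-1}(A)),
\]
and the right side has mean at most $C_A\eps$ by \eqref{eq:mean}. If $x\in\Lambda^{2r}$ and $y\notin\Lambda^r$, then $|x-y|>r$. By stationarity, this gives the last term of \eqref{eq:crit}.
\end{proof}

\subsection{Slow transport: proof of part (1) of Theorem \ref{t:main}}
Suppose that $M_q(T_k)\le T_k^a$ for some $T_k\to\infty$ and some $a<\rho q/d-4$. Choose $0<\vartheta<\rho/d$ with $a<\vartheta q-4$, and set $L_k:=T_k^\vartheta$. Fix $b>0$, and write $T=T_k$ and $\ell=\lfloor bL_k\rfloor$.

Put $\delta:=c\,\ell^{-d/\rho}$, with $c$ small. By H\"older continuity, the $\delta$-neighborhood of $\varphi_\ell^{-1}(A)$ lies in $W$, and the $\delta$-neighborhood of $W$ lies in $\varphi_\ell^{-1}(A')$. As $|W|\le|I|$, we may take $\kappa=c'\delta$ in Corollary \ref{c:count}. By the choice of $\vartheta$, the product $T\delta$ grows like a positive power of $T$. In particular, $\kappa^{-1}\le T$ and $\ell^d\le T$ for large $k$.

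Let $h$ be the indicator function of the $\delta/2$-neighborhood of $\varphi_\ell^{-1}(A)$, convolved with a smooth probability density rescaled to have support in $[-\delta/2,\delta/2]$. Write $h(E)=\int\hat h(t)e^{-itE}dt$. Uniformly in $u$, we have $\|\hat h\|_2\le C$ and $|\hat h(t)|\le C_m(1+\delta|t|)^{-m}$ for every $m$. Since $h=h\chi$,
\[
h(H)\delta_0=\int\hat h(t)\,e^{-itH}\chi(H)\delta_0\,dt .
\]
The part with $|t|>T$ is smaller than every power of $1/T$. On $[-T,T]$ we use the Cauchy--Schwarz and Markov inequalities, and obtain
\[
\E\,\|\one_{|x|>r}\,h(H)\delta_0\|^2\le CT\,r^{-q}M_q(T)+CT^{-4}.
\]
The last term of \eqref{eq:crit} is therefore at most $C\eps^{-q}T^{4+a-\vartheta q}+C/T$, which tends to zero. Since $\eps$ is arbitrary, Assumption \ref{a:local} holds. \qed

\subsection{Point spectrum: proof of part (2) of Theorem \ref{t:main}}
Suppose that, almost surely, the spectrum in $I$ is pure point and \eqref{eq:decay} holds. We verify Assumption \ref{a:local} as $\ell\to\infty$ through all integers.

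The function $w$ is continuous, nondecreasing, subadditive, and positive on $(0,\infty)$. Given $\eps'>0$, we can thus choose $\eta_\ell\to0$ with $\ell^dw(\eta_\ell)=\eps'$. Let $P_E:=\one_{\{E\}}(H)$. We call an eigenvalue $E\in I$ \emph{good for $x$} if
\[
\|\one_{|y-x|>r}P_E\delta_x\|\le\eta_\ell\|P_E\delta_x\| ,
\]
and we let $\mathcal G_x$ be the set of these eigenvalues. By \eqref{eq:decay}, each eigenvalue in $I$ is good for $0$ once $\ell$ is large. By dominated convergence,
\begin{equation}\label{eq:bad}
\E\,\mu_0(I\setminus\mathcal G_0)\to0 .
\end{equation}

We apply Lemma \ref{l:count} with $W=\varphi_\ell^{-1}(A)$, $\kappa=\eta_\ell/\eps$, and
\[
P:=\sum_{x\in\Lambda^{2r}}\ \sum_{E\in W\cap\mathcal G_x}|P_E\delta_x\rangle\langle P_E\delta_x|\ \le\ \sum_{E\in W}P_E .
\]
By subadditivity, $\ell^dw(C\kappa)\le(C/\eps+1)\eps'$. If $\eps'$ is small in terms of $\eps$, $A$ and $A'$, then the eigenvalues provided by the lemma are counted by $\xi_\ell(A')$. Moreover, $\Tr(P\one_{\Z^d\setminus\Lambda^r})\le\eta_\ell^2\Tr P$. Hence
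\[
\xi_\ell(A')\ge(1-\eps^2)\sum_{x\in\Lambda^{2r}}\mu_x(W\cap\mathcal G_x),
\]
and so
\[
\E\bigl(\zeta_\ell(A)-\xi_\ell(A')\bigr)_+\le C_A\,\eps+\ell^d\,\E\,\mu_0(W\setminus\mathcal G_0).
\]
Neither $\mu_0$ nor $\mathcal G_0$ depends on $u$, and a given energy lies in $W$ with $u$-probability at most $|A|\,\ell^{-d}/|U|$. So the last term tends to zero by \eqref{eq:bad}. Since $\eps$ is arbitrary, Assumption \ref{a:local} holds. \qed

\section{Sharpness: a localized operator with minimal number variance}\label{s:sharp}

To prove Theorem \ref{t:sharp}, we prescribe the eigenvalues by means of an algebraic lattice. The low discrepancy of such lattices is classical, see \cite{Sk}. We use the following case of P\"oschel's theorem \cite[Theorem A]{Po}, obtained by taking $\ell^\infty(\Z^d)$ as the underlying algebra; see also \cite[Section 4]{DG}.

\begin{theorem}[P\"oschel]\label{t:poschel}
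Let $(\lambda_x)_{x\in\Z^d}$ be real and bounded, with $|\lambda_x-\lambda_y|\ge c|x-y|^{-d}$ for $x\ne y$. For small $\eps>0$, there are a bounded real potential $V$ and an orthonormal basis $(\psi_x)$ with $(\eps\Delta+V)\psi_x=\lambda_x\psi_x$ and $|\psi_x(y)|\le Ce^{-|x-y|}$.
\end{theorem}

\subsection{The lattice}
Let $\alpha$ be a totally real algebraic integer of degree $d+1$. Embed $\Z[\alpha]$ in $\R^d\times\R$ by its real embeddings, with the identity embedding last. Multiply the first $d$ coordinates by a constant so that the resulting lattice $\mathcal L$ has covolume one. The dual lattice $\mathcal L^*$ comes in the same way from a finitely generated subgroup of $\mathbb Q(\alpha)$. Taking field norms, we get
\begin{equation}\label{eq:adm}
|\gamma_1\cdots\gamma_{d+1}|\ge c\quad\text{for all nonzero }\gamma\in\mathcal L\cup\mathcal L^* .
\end{equation}

\begin{lemma}\label{l:lattice}
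For every axis-parallel box $B\subset\R^{d+1}$ of volume $s$,
\[
\int_{\R^{d+1}/\mathcal L}\bigl|\#(\mathcal L\cap(B+z))-s\bigr|^2dz\le C\log^d(2+s).
\]
\end{lemma}

\begin{proof}
Let $b_i$ be the sides of $B$. By Parseval's identity, the integral is at most
\[
s^2\sum_{0\ne\gamma\in\mathcal L^*}\prod_i\min(1,|b_i\gamma_i|^{-2}).
\]
By \eqref{eq:adm}, an axis-parallel box of volume less than $cs$ contains at most one of the vectors $(b_i\gamma_i)_i$. Let $m_1,\dots,m_{d+1}\ge0$ be integers with sum $m$. The box $\prod_i[-2^{m_i},2^{m_i}]$ contains no such nonzero vector if $2^m<cs$, and at most $C2^m/s$ of them otherwise. Assigning each vector to the smallest of these boxes that contains it, we get the bound
\[
Cs^2\sum_{m\ge0:\ 2^m\ge cs}(m+1)^d\,\frac{2^m}s\,4^{-m}\le C\log^d(2+s).\qedhere
\]
\end{proof}

\subsection{The operator}
The points of $\mathcal L\cap(\R^d\times[0,1))$ correspond to the fractional parts of the numbers $\sum_{j=1}^dn_j\alpha^j$, $n\in\Z^d$. The first $d$ coordinates of the point labelled by $n$ equal $Dn+O(1)$. Here $D$ is a constant multiple of the matrix $(\alpha_i^j-\alpha^j)_{i,j\le d}$, and the $\alpha_i$ are the other conjugates of $\alpha$. Row reduction shows that $|\det D|$ is the covolume of $\mathcal L$, which is one.

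Write $D^{-1}$ as a product of elementary shears $x_i\mapsto x_i+cx_j$ and at most one coordinate reflection. Replace each shear by $x_i\mapsto x_i+\lfloor cx_j\rfloor$. This gives a bijection of $\Z^d$ at bounded distance from $D^{-1}$. Thus we can label
\begin{equation}\label{eq:label}
\mathcal L\cap(\R^d\times[0,1))=\{(\tilde x,\lambda_x):x\in\Z^d\},\qquad|\tilde x-x|\le C .
\end{equation}
By \eqref{eq:adm}, $|\lambda_x-\lambda_y|\ge c|x-y|^{-d}$. Let $V$ be given by Theorem \ref{t:poschel}. Let $\Omega$ be the closure of the set of translates of $V$ in the product topology, equipped with any ergodic invariant probability measure.

Property (1) holds on all of $\Omega$. To see this, take pointwise limits of the translated eigenvalues and eigenvectors along a subsequence. The uniform exponential bound preserves orthonormality, as well as the completeness relation $\sum_x\psi_x(y)\overline{\psi_x(y')}=\delta_{yy'}$.

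\subsection{Completion of the proof of Theorem \ref{t:sharp}}
Let $Q$ be any integer translate of $[0,L)^d$, let $\Lambda=Q\cap\Z^d$, and let $H_\Lambda$ be the restriction of $\eps\Delta+V$ to $\Lambda$. All estimates below are uniform in the translate.

If $\dist(x,\Lambda^c)>(\log L)^2$, the approximate eigenvector $\one_\Lambda\psi_x$ shows that $H_\Lambda$ has an eigenvalue within $L^{-d-1}$ of $\lambda_x$. These eigenvalues are distinct, because the $\lambda_x$ with $x\in\Lambda$ are $cL^{-d}$-separated. Now let $y\in[0,1]^d$. By \eqref{eq:label}, the eigenvalues of $H_\Lambda$ can be matched with the last coordinates of the points of $\mathcal L\cap((Q+y)\times[0,1))$. The matching has error at most $L^{-d-1}$, and it leaves out $o(L^d)$ elements of each set.

Up to $O(L^{d-1})$ terms, these last coordinates are the fractional parts of $\sum_jn_j\alpha^j$ with $n\in D^{-1}Q$. By Weyl's criterion they become equidistributed in $[0,1]$, uniformly in the translate. Hence so do the eigenvalues of $H_\Lambda$. This proves (2).

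Let $A$ be a bounded interval. The matching also shows that
\[
\Tr\one_{u+L^{-d}A}(H_\Lambda)=\#\bigl(\mathcal L\cap((Q+y)\times(u+L^{-d}A))\bigr)
\]
for all $u\in U$ outside a set of measure $o(1)$. The uniform distribution of $(y,u)$ on $[0,1]^d\times U$ projects to a measure with bounded density on $\R^{d+1}/\mathcal L$. By Lemma \ref{l:lattice}, for each fixed $K$,
\[
\frac1{|U|}\int_U\min\Bigl(K,\bigl|\Tr\one_{u+L^{-d}A}(H_\Lambda)-|A|\bigr|^2\Bigr)du\le C_U\log^d(2+|A|)+o(1).
\]
The left side is continuous in the values of the potential on $\Lambda$. So the bound holds on $\Lambda_L$ for every potential in $\Omega$, and we may average it over $\Omega$.

Since $\E\,\xi_L$ is dominated by $|U|^{-1}$ times Lebesgue measure, an accumulation point $\xi$ almost surely does not charge the endpoints of $A$. We pass to the limit $\xi$, and then let $K\to\infty$. This proves (3). \qed

\section{Jacobi matrices: clock statistics or logarithmic fluctuations}\label{s:1d}

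We prove Theorem \ref{t:1d}. At a noncritical energy we verify Assumption \ref{a:local}, so that Theorem \ref{t:local} gives part (2) and excludes $\Sine_2$ and $\Sine_4$. At a critical energy these limits are excluded by part (1).

\subsection{Locality at noncritical energies}
Fix $z_0$ with $\operatorname{Im}z_0>0$. Put $z:=E_0+z_0/(n_0\ell)$, $\eta:=\operatorname{Im}z$, and $G:=(H-z)^{-1}$. The next lemma builds a conjugacy out of limits of the Green function, in the spirit of Deift and Simon \cite{DS}.

\begin{lemma}\label{l:trans}
If $E_0$ is not critical, then $\eta^2\sum_x|x|\,\E\,|G(x,0)|^2\to0$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Define
\[
g_x:=\begin{pmatrix}a_0G(0,x)\\G(-1,x)\end{pmatrix},\qquad\Gamma_\ell:=\eta\sum_xg_xg_x^* .
\]
Since $\eta GG^*=\operatorname{Im}G$ and $H$ is real, $\Gamma_\ell$ is a real positive semidefinite matrix. The bound $|N(E)-N(E_0)|\le C|E-E_0|$ gives $\E\Tr\Gamma_\ell\le C$. The equation $(H-z)G=1$ at the site $0$ reads $(a_1G(1,x),G(0,x))^T=\mathcal A_0(z)g_x-\delta_{x0}e_1$. Therefore
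\begin{equation}\label{eq:cov}
\E\,\bigl\|\Gamma_\ell\circ\tau_1-\mathcal A_0(E_0)\,\Gamma_\ell\,\mathcal A_0(E_0)^T\bigr\|\le C\eta^{1/2}.
\end{equation}

Write $G(x,y)=\psi_-(x)\psi_+(y)$ for $x\le y$, where $\psi_\pm$ are Weyl solutions. The vectors $g_\pm:=(a_0\psi_\pm(0),\psi_\pm(-1))^T$ satisfy $|\det(g_+,g_-)|=1$. We have $g_x=\psi_-(x)g_+$ for $x<0$, and $g_x=\psi_+(x)g_-$ for $x\ge0$. Hence
\[
\det\Gamma_\ell=\eta^2\sum_{x<0}|\psi_-(x)|^2\sum_{y\ge0}|\psi_+(y)|^2=\eta^2\sum_{x<0\le y}|G(x,y)|^2 .
\]
This is the squared norm of a rank-one block of $\eta G$, so it is at most one. By stationarity, the quantity in the lemma equals $2\,\E\det\Gamma_\ell$.

Suppose that $\E\det\Gamma_\ell\ge c>0$ along a sequence. By Koml\'os' theorem \cite{Ko}, a sequence bounded in $L^1$ has a subsequence whose Ces\`aro means converge almost surely to an integrable limit, and this remains true for all further subsequences. Applying it to the entries of $\Gamma_\ell$, we obtain Ces\`aro means $\overline\Gamma_k\to\Gamma\in L^1$.

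The function $\sqrt{\det}$ is concave on positive semidefinite $2\times2$ matrices. So $\E\min\bigl(1,(\det\overline\Gamma_k)^{1/2}\bigr)\ge c$, and $\det\Gamma>0$ with positive probability. By \eqref{eq:cov},
\[
\Gamma\circ\tau_1=\mathcal A_0(E_0)\,\Gamma\,\mathcal A_0(E_0)^T\quad\text{a.s.}
\]
By ergodicity, $\det\Gamma$ is a positive constant. Then $M:=(\det\Gamma)^{1/4}\Gamma^{-1/2}$ conjugates $\mathcal A_0(E_0)$ to a rotation, and $\|M\|^2=\|M^{-1}\|^2=C\|\Gamma\|$ is integrable. So $E_0$ is critical.
\end{proof}

Let $E_0$ be noncritical. By Lemma \ref{l:trans} and Markov's inequality,
\begin{equation}\label{eq:tail}
\ell\ \E\,\|\one_{|x|>\eps\ell}\,f(\varphi_\ell(H))\delta_0\|^2\to0
\end{equation}
for $f(y)=(y-z_0)^{-1}$ and for its complex conjugate. Linear combinations of these functions approximate any $f\in C_c(\R)$ in the norm $\|f\|_*:=\sup_y|(y-i)f(y)|$. Indeed, approximate $(y-i)f(y)$ uniformly by such combinations with poles different from $i$, divide by $y-i$, and use partial fractions. Also, $|N(E)-N(E_0)|\le C|E-E_0|$ gives
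\[
\ell\ \E\,\|f(\varphi_\ell(H))\delta_0\|^2=\ell\int|f\circ\varphi_\ell|^2\,dN\le C\|f\|_*^2 .
\]
So \eqref{eq:tail} holds for all $f\in C_c(\R)$.

Apply Corollary \ref{c:count} with $h=f\circ\varphi_\ell$, where $f$ is continuous and $\one_A\le f\le\one_{A''}$. Here $|W|+1/r\le C/(\eps\ell)$, so $\kappa$ can be chosen independent of $\ell$. By \eqref{eq:tail}, the last term of \eqref{eq:crit} tends to zero, and Assumption \ref{a:local} follows. \qed

\subsection{Clock behavior at critical energies}
Let $T_n(E):=\mathcal A_{n-1}(E)\cdots\mathcal A_0(E)$ and $M_n:=M\circ\tau_n$. Then $B_n:=T_n(E_0)M_0^{-1}$ equals $M_n^{-1}O_n$, where $(O_n)$ is an $SO(2)$-valued cocycle. Put $Y_n(x):=B_n^{-1}T_n(E_0+x/L)$, and let $J$ be the rotation by $\pi/2$. We have
\[
\mathcal A_n(E_0)^{-1}\mathcal A_n(E)=1+(E-E_0)\,a_n^{-2}Je_1e_1^T,\qquad B_n^{-1}J=JB_n^T .
\]
It follows that $Y_0=M_0$ and
\begin{equation}\label{eq:canon}
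Y_{n+1}=\Bigl(1+\frac xLJK_n\Bigr)Y_n=e^{xJK_n/L}\,Y_n,\qquad K_n:=a_n^{-2}B_n^Te_1e_1^TB_n\ge0 .
\end{equation}

Here $K_n=O_n^T(K_0\circ\tau_n)O_n$, and $K_0$ is integrable. By Birkhoff's theorem for the skew product on $\Omega\times SO(2)$, the averages $L^{-1}\sum_{n<L}K_n$ converge almost surely and in $L^1$ to a matrix $K\ge0$. Its determinant is invariant under $\tau_1$, so $\det K=(\pi\nu)^2$ with a constant $\nu\ge0$.

Almost surely, $L^{-1}\sum_{n<sL}K_n\to sK$ uniformly in $s\in[0,1]$. By \eqref{eq:canon}, the functions $(s,x)\mapsto Y_{\lfloor sL\rfloor}(x)$ are then bounded and asymptotically equicontinuous on compact sets. Every limit solves $\partial_sY=xJKY$. Hence
\begin{equation}\label{eq:limitY}
Y_L(x)\to e^{xJK}M_0\quad\text{locally uniformly in $x$, a.s.}
\end{equation}

The energy $E_0+x/L$ is an eigenvalue of $H_L$ exactly when $Y_L(x)e_1$ lies on the line $\R B_L^{-1}e_2$, which does not depend on $x$. By \eqref{eq:canon}, the argument of $Y_L(x)e_1$ increases with $x$, and it gains at most $xL^{-1}\sum_{n<L}\Tr K_n$ on $[0,x]$. So the number $Z_L(x)$ of eigenvalues in $[E_0,E_0+x/L]$ is uniformly integrable in $L$.

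If $\nu>0$, the argument of $e^{xJK}M_0e_1$ is strictly increasing, and it gains $\pi$ on each interval of length $1/\nu$. If $\nu=0$, its total gain is at most $\pi$. In either case $\limsup_L|Z_L(x)-\nu x|\le2$ almost surely. On the other hand, \eqref{eq:rank} gives $\limsup_L|\E Z_L(x)-n_0x|\le C$. Letting $x\to\infty$, we find $\nu=n_0>0$. By \eqref{eq:limitY}, the spacing in $x$ of consecutive eigenvalues near $E_0$ tends to $1/n_0$. This proves part (1). \qed

\appendix
\section{Roth's inequality}

Roth's theorem \cite{Ro} is usually stated with $S$ equal to the number of points. We need it for an arbitrary number of points, so we give the standard proof by Haar functions.

\begin{lemma}\label{l:roth}
Let $X$ be a finite multiset in $[0,1)^{d+1}$, let $S\ge2$, and put
\[
\mathcal D(z):=\#\Bigl(X\cap\prod_i[0,z_i)\Bigr)-Sz_1\cdots z_{d+1}.
\]
Then $\int_{[0,1]^{d+1}}\mathcal D^2\ge c(\log S)^d$, where $c>0$ depends only on $d$.
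\end{lemma}

\begin{proof}
If $[0,\frac12)^{d+1}$ contains at least $2S$ points of $X$, then $\mathcal D\ge S$ on $[\frac12,1]^{d+1}$, and we are done.

Otherwise, choose $m$ with $4S\le2^m<8S$. Let $m_1,\dots,m_{d+1}\ge0$ be integers with sum $m$. Cut the $i$-th side of $[0,\frac12)^{d+1}$ into $2^{m_i}$ equal parts. At least half of the resulting $2^m$ boxes $Q$ contain no point of $X$.

For such a box, let $h_Q$ be the product of the Haar functions of its sides, with values $\pm1$ on $Q$. Each $p\in X$ has a coordinate $p_i$ outside the $i$-th side of $Q$, and $\one_{p_i<z_i}$ is constant on that side. So $h_Q$ is orthogonal to the counting term of $\mathcal D$, and $|\langle\mathcal D,h_Q\rangle|=4^{-d-1}S|Q|^2$.

Haar functions of distinct dyadic boxes are orthogonal, and $\|h_Q\|^2=|Q|=2^{-m-d-1}$. Bessel's inequality gives
\[
\int\mathcal D^2\ge\binom{m+d}{d}\,2^{m-1}\,16^{-d-1}S^2\,2^{-3(m+d+1)}\ge c\,m^d .\qedhere
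\]
\end{proof}

\end{document}
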